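# Truthful and coalition-proof mechanisms for large electricity markets with nonconvex costs

Claude

*Autonomous unpublished manuscript*

## Abstract

Electricity markets increasingly consist of many small participants with nonconvex costs, who can easily bid under several identities or act in concert. The Vickrey-Clarke-Groves (VCG) mechanism is truthful, but it is coalition-proof only under restrictive conditions. Core-selecting mechanisms limit coalitional manipulation at the expense of truthfulness. We determine when both properties can hold exactly, at a vanishing cost in efficiency. We consider n bidders of bounded size with arbitrary costs, and an operator that can correct imbalances at a bounded price.

If the operator's cost is convex, as under DC power flow, we construct a randomized mechanism that is truthful, individually rational, shill-proof and immune to collusion by losing bidders. Its total excess cost is O(√n). If the operator's cost is not convex, every truthful and collusion-proof mechanism has excess cost Ω(n). Convexity of the network is therefore necessary and sufficient, while convexity of the bids plays no role. Finally, truthfulness and shill-proofness alone are attainable on every network with excess cost O(√(n log n)) for a fixed number of supply types. This rate is optimal up to logarithmic factors.

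## 1 Introduction

Wholesale power is no longer traded only among a few large plants. Storage units, flexible loads and small generators now take part. Their start-up costs and minimum output levels make their bids nonconvex, and one owner may control many of them. A payment rule must therefore withstand misreporting, shill bidding and collusion.

Karaca [1] studies this problem for a general class of electricity markets and obtains two partial solutions. The VCG mechanism is efficient and truthful, and it is coalition-proof when the market objective is supermodular. Core-selecting mechanisms need no such condition, but they are not truthful. The goal of this paper is to determine when a single mechanism can offer all of these guarantees.

### 1.1 Related works

**Works on coalition-proof payment rules.** The weaknesses of VCG and the remedy offered by the core are developed in [2, 3], and extended to continuous goods and network constraints in [1]. No truthful and shill-proof combinatorial auction is efficient [4]. Deterministic symmetric ones that satisfy an independence condition guarantee at most a 2/(m+1) fraction of the optimal welfare with m items [5]. Further impossibility results for single-parameter allocation and cost sharing appear in [6, 7]. The shill-proof protocols of [8, 9] rely on reserve or threshold prices fixed in advance, and their efficiency depends on choosing these prices well. Immunity to all coalitions with side payments essentially forces posted prices [10].

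**Works on large markets.** Convex hull pricing [11] and the markup mechanism of Milgrom and Watt [12] handle nonconvex costs with little inefficiency, but they are not exactly truthful. Strategy-proofness in the large [13] is also an approximate notion. Trade reduction [14] and random halving [15] are exactly truthful, but they restrict preferences and are not designed against shill bids. We know of no earlier mechanism for markets of our generality that is exactly shill-proof and asymptotically efficient.

**Other related works from mechanism design theory.** We use several known ideas:

- VCG payments over a range of lotteries [16];
- a charge per identity as a deterrent to shills [8, 17];
- acceptance probabilities that grow linearly with surplus [18];
- noise that limits the influence of each bid [19, 20].

Our impossibility result rests on the free-riding effect known from public goods [21].

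### 1.2 Summary of goals and contributions

1. For convex operator costs and arbitrary bids, we construct a mechanism that is exactly truthful and coalition-proof. Its excess cost is at most 8L√n, where L is the imbalance price (Theorem 1).
2. We prove that for every nonconvex operator cost, truthfulness and collusion-proofness force an excess cost linear in the size of the market (Theorem 2).
3. For arbitrary operator costs, including those arising from AC power flow, we construct a truthful and shill-proof mechanism with excess cost O(L√(nt log n)), where t is the number of supply types (Theorem 3).
4. We show that for one such operator cost, no shill-proof mechanism improves on order L√n/log n (Theorem 4).

**Organization.** Section 2 sets up the framework. Sections 3 and 4 treat convex and nonconvex networks, and each ends with an appendix containing its proofs. Section 5 concludes.

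## 2 Mechanism framework for large electricity markets

We use the exchange version of the model in [1]. There are t types of supply, and $\mathbb B$ is the Euclidean unit ball of $\mathbb R^t$. Bidder $l$ has a private, lower semicontinuous cost $c_l:\mathbb B\to\mathbb R\cup\{\infty\}$ with $c_l(0)=0$. Negative quantities represent consumption, and negative costs represent benefits. Bids are functions of the same kind.

The network constraints and the second stage are summarized by the operator's cost $D(z)$ of accommodating the aggregate supply $z$. The efficient dispatch of a profile $\mathcal C$ has cost

$$J(\mathcal C)=\min_{x}\ \sum_l c_l(x_l)+D\Big(\sum_l x_l\Big).$$

We make two assumptions beyond [1].

- Bidders have bounded size, normalized to one above.
- $D$ is finite and $L$-Lipschitz. This holds when imbalances can be corrected at a bounded price, for instance by reserves, curtailment or load shedding.

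DC power flow with convex second stage costs gives a convex $D$. AC power flow in general does not.

A mechanism maps each finite profile of named bids to a random dispatch and payments. A bid is *accepted* if $x_l\ne0$, and other bids are not paid. Bidders maximize expected payment minus expected cost. We write $u(c;\mathcal B)$ for the utility of bidding the true cost $c$ against the bids $\mathcal B$. The *loss* at a truthful profile $\mathcal C$ is the expected total cost of the dispatch minus $J(\mathcal C)$.

A *strategy* is any finite set $T$ of bids under unused names. If at least one of them is accepted, their owner owes $X=\sum_{j\in T}x_j$. It may then produce any $x\in\mathbb B$ and settle the difference at cost $L\|X-x\|$. Thus a bidder can use arbitrarily many shills, even with a total volume far beyond its capacity.

**Definition 1.** A mechanism is *shill-proof* if, for all $c$ and $\mathcal B$, no strategy yields more than $u(c;\mathcal B)$.

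Taking $|T|\le1$ shows that a shill-proof mechanism is dominant-strategy incentive-compatible (DSIC) and individually rational (IR).

**Definition 2.** A mechanism is *collusion-proof with constant $C$* if the following holds for every coalition $K$ and all bids of the others. Whatever strategies the members use, their total utility is at most

$$\sum_{l\in K}\big(Cq_l-\mathbb E[c_l(x_l)]\big),$$

where $x_l$ is the dispatch of member $l$ when $K$ bids truthfully and $q_l=\Pr[x_l\neq0]$. A mechanism that is both shill-proof and collusion-proof is *coalition-proof*.

For a coalition of losing bidders the bound is zero, which is the requirement of [1]. We use the quantitative form because a randomized mechanism could otherwise meet that requirement vacuously, by accepting every bid with a tiny probability.

**Example 1.** Market size alone does not protect VCG. Suppose the operator needs n units of each of two reserve types, and shortages are expensive. Each of n incumbents offers one unit of both types at a total cost of 1. An entrant with cost 1.5 for the same package loses. If it submits two bids instead, one for each type and both at cost 0, VCG pays 1 to each. The entrant earns 0.5, whatever the value of n. Two losing bidders with cost 0.75 for one type each can do the same.

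## 3 Coalition-proof mechanisms for convex networks

In Example 1, the first shill changes the price faced by the second by a constant amount. We smooth the operator's cost so that this effect is at most a small number $\lambda$. We then introduce two charges of order $\lambda$. A fee per accepted bid makes it unprofitable to split a bid. A quadratic charge on the acceptance probability makes it unprofitable for losers to bid their way in.

### 3.1 The mechanism

A *lottery* is a measure $\mu$ on $\mathbb B$ with mass $q(\mu)\le1$, the remaining probability being rejection. Write $m(\mu)=\int x\,d\mu$ and $b(\mu)=\int b\,d\mu$, and note that $\|m(\mu)\|\le q(\mu)$. Fix $\lambda,\phi>0$ and an $L$-Lipschitz function $H$. Define

$$\rho(q)=\phi q+\tfrac\lambda2q^2,\qquad F_{\mathcal B}(y)=\min_{\mu}\ \sum_{l\in\mathcal B}\big[b_l(\mu_l)+\rho(q_l)\big]+H\Big(y+\sum_{l\in\mathcal B}m_l\Big),\tag{1}$$

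where $q_l=q(\mu_l)$ and $m_l=m(\mu_l)$. The minimum exists by compactness and lower semicontinuity. By Carathéodory's theorem it is attained by lotteries with finite support, and these put no mass on $0$. The function $F_{\mathcal B}$ is $L$-Lipschitz.

On the profile $\mathcal B$, the mechanism $\mathcal M(H,\lambda,\phi)$ proceeds as follows.

1. Choose lotteries that attain $F_{\mathcal B}(0)$, and draw them **independently** across bids.
2. Give bid $l$ the expected payment
$$P_l=F_{\mathcal B_{-l}}(0)-F_{\mathcal B_{-l}}(m_l)-\rho(q_l).\tag{2}$$
Specifically, if the bid is accepted with supply $x$, pay it $b_l(x)+(P_l-b_l(\mu_l))/q_l$.

For convex $D$ we let $H$ be the Moreau envelope,

$$H(z)=\min_w\ D(w)+\tfrac\lambda2\|z-w\|^2 .$$

It is standard that $H$ is convex and $L$-Lipschitz, has a $\lambda$-Lipschitz gradient, and satisfies $D-L^2/(2\lambda)\le H\le D$ [22].

### 3.2 Properties of the mechanism

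**Theorem 1.** *Let $D$ be convex, let $H$ be its Moreau envelope, and set $\lambda=L/\sqrt n$ and $\phi=6\lambda$. For any number of bids, $\mathcal M(H,\lambda,\phi)$ has the following properties.*

*(i) It is shill-proof, and hence DSIC. A truthful bidder has nonnegative utility in every realization.*

*(ii) It is collusion-proof with constant $L$. More precisely, a coalition $K$ that faces bids $\mathcal B$ can earn at most*
$$F_{\mathcal B}(0)-F_{\mathcal B}\Big(\sum_{l\in K}m_l\Big)-\sum_{l\in K}c_l(\mu_l),$$
*where $\mu_l$ are its lotteries under truthful bidding.*

*If there are at most $n$ bidders, then also:*

*(iii) The loss is at most $8L\sqrt n$.*

*(iv) The operator's expected outlay, consisting of the payments and $D$, is at most $D(0)+(\frac32-6\bar q)L\sqrt n$, where $\bar q=\frac1n\sum_lq_l$.*

Section 3.3 contains the proof. The incentive properties in (i) and (ii) have no error terms. The bound in (ii) is the saving that the coalition's truthful supply brings to the rest of the market in (1), minus its own cost. It is the analogue of the core inequality in [1]. By (iv), an exchange with $D(0)=0$ has no expected deficit once a quarter of the $n$ bidders trade.

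The mechanism stays close to existing practice. Problem (1) is a convex program even when the bids are nonconvex. The vector $p=-\nabla H(\sum_lm_l)$ plays the role of the convex hull price, and $P_l$ differs from $p\cdot m_l$ by at most $7\lambda$.

### 3.3 Appendix

For a set $T$ of bids with lotteries $\mu_j$, write

$$M=\sum_jm_j,\qquad S=\sum_jq_j,\qquad Q=1-\prod_j(1-q_j),\qquad e_2=\sum_{i<j}q_iq_j .$$

For a function $F$ and a cost $c$, define

$$U_F(c)=\max_\mu\ F(0)-F(m(\mu))-\rho(q(\mu))-c(\mu),$$

$$\mathcal E(F)=\sum_{j\in T}\big[F(M-m_j)-F(M)\big]-\big[F(0)-F(M)\big].$$

The quantity $\mathcal E(F)$ measures what is gained by being paid separately rather than jointly. The first two lemmas do not use convexity.

**Lemma 1.** *In $\mathcal M(H,\lambda,\phi)$ we have $u(c;\mathcal B)=U_{F_{\mathcal B}}(c)\ge0$. In the profile $\mathcal B\cup T$, each $j\in T$ satisfies*
$$P_j\le F_{\mathcal B}(M-m_j)-F_{\mathcal B}(M)-\rho(q_j).$$

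*Proof.* The lottery of a truthful bidder minimizes $c(\mu)+\rho(q(\mu))+F_{\mathcal B}(m(\mu))$. Together with (2), this gives the formula for $u$. The zero lottery shows that $u\ge0$.

Let $a=\sum_{i\in T\setminus j}[b_i(\mu_i)+\rho(q_i)]$ and $\mathcal B'=\mathcal B\cup T\setminus j$. Optimality of the chosen lotteries gives $F_{\mathcal B'}(m_j)=a+F_{\mathcal B}(M)$. Keeping the lotteries of $T\setminus j$ fixed gives $F_{\mathcal B'}(0)\le a+F_{\mathcal B}(M-m_j)$. Substitute both into (2). ∎

**Lemma 2.** *Let $F$ be $L$-Lipschitz. Suppose all bids in $T$ belong to one bidder with cost $c$, and $P_j\le F(M-m_j)-F(M)-\rho(q_j)$ for each $j$. Then the bidder's utility is at most*
$$U_F(c)+\mathcal E(F)+\rho(Q)-\sum_j\rho(q_j).$$

*Proof.* Let $\nu$ be the law of the produced supply $x$ on the event that some bid is accepted. By independence, $\nu$ has mass $Q$. Since $\mathbb E[X]=M$, the bidder's expected cost, including settlement, is at least $c(\nu)+L\|M-m(\nu)\|$.

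Its payments total at most $F(0)-F(M)+\mathcal E(F)-\sum_j\rho(q_j)$. Moreover, $-F(M)\le-F(m(\nu))+L\|M-m(\nu)\|$. The claim follows by using $\nu$ in the definition of $U_F(c)$. ∎

We will use two elementary bounds:

$$S-Q\ge e_2/3\ \ \text{ if }S\le2,\qquad\qquad S-Q\ge S/2\ \ \text{ if }S\ge2.\tag{3}$$

The second holds because $Q\le1$. For the first, let $e_3=\sum_{i<j<k}q_iq_jq_k$. The Bonferroni inequality gives $Q\le S-e_2+e_3$, and $e_3\le Se_2/3$.

**Lemma 3.** *Let $F$ be convex with a $\lambda$-Lipschitz gradient. Then $\mathcal E(F)\le\frac\lambda2\sum_jq_j^2$, and*
$$\mathcal E(F)+\rho(Q)-\sum_j\rho(q_j)\le(6\lambda-\phi)(S-Q).$$

*Proof.* Let $g=\nabla F(M)$. Smoothness gives $F(M-m_j)-F(M)\le-g\cdot m_j+\frac\lambda2q_j^2$. Convexity gives $F(0)-F(M)\ge-g\cdot M$. These imply the first bound.

Next, order the bids and let $M_j=m_1+\dots+m_j$. By telescoping,

$$\mathcal E(F)=\sum_j\Big(\big[F(M-m_j)-F(M)\big]-\big[F(M_j-m_j)-F(M_j)\big]\Big)\le\lambda\sum_j\|m_j\|\,\|M-M_j\|\le\lambda e_2 .$$

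It remains to show that $\mathcal E(F)+\frac\lambda2(Q^2-\sum_jq_j^2)\le6\lambda(S-Q)$.

- If $S\le2$, then $Q^2-\sum_jq_j^2\le S^2-\sum_jq_j^2=2e_2$. The left side is thus at most $2\lambda e_2$.
- If $S\ge2$, the first bound shows that the left side is at most $\lambda/2$.

In both cases (3) completes the proof. ∎

**Proof of Theorem 1.** Fix $\mathcal B$ and write $F=F_{\mathcal B}$. This function is convex, since it is a partial minimum of a jointly convex function. Let $z$ be the argument of $H$ at a minimizer for $F(y)$. Keeping the lotteries fixed gives

$$F(y+h)\le F(y)+\nabla H(z)\cdot h+\tfrac\lambda2\|h\|^2\quad\text{for all }h.$$

A convex function with such a bound at every point has a $\lambda$-Lipschitz gradient [22], and here $\nabla F(y)=\nabla H(z)$.

(i) By Lemmas 1–3 and $\phi=6\lambda$, no strategy yields more than $U_F(c)=u(c;\mathcal B)$. An accepted truthful bidder has realized utility $u(c;\mathcal B)/q_l\ge0$.

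(ii) Let $\mu_l$, $l\in K$, be the truthful lotteries. Put $M^*=\sum_{l\in K}m_l$ and $p=-\nabla F(M^*)$, so that $\|p\|\le L$. Define

$$s_l=\max\Big\{0,\ \max_x\,\big(p\cdot x-c_l(x)\big)-\phi\Big\}.$$

By the optimality conditions of (1), $\mu_l$ maximizes $p\cdot m(\mu)-c_l(\mu)-\rho(q(\mu))$. Hence $q_l=\min\{1,s_l/\lambda\}$ and $p\cdot m_l-c_l(\mu_l)=q_ls_l+\phi q_l$. Since $(1-q_l)s_l\le\lambda q_l\le\phi q_l$, we obtain

$$s_l\le p\cdot m_l-c_l(\mu_l).\tag{4}$$

Now let $T$ consist of all bids submitted by $K$ in some deviation. By Lemma 1 and the first bound of Lemma 3,

$$\sum_{j\in T}P_j\le F(0)-F(M)-\phi S.\tag{5}$$

By convexity, the right side is at most $F(0)-F(M^*)-p\cdot M^*+p\cdot M-\phi S$.

The term $p\cdot M-\phi S$ is the expected revenue from receiving $p\cdot x_j-\phi$ for every accepted bid. Consider a member $l$ that has an accepted bid, owes $X$ and produces $x$. Its share of this revenue, minus its cost, is at most

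$$p\cdot X-\phi-c_l(x)-L\|X-x\|\le p\cdot x-c_l(x)-\phi\le s_l .$$

A member with no accepted bid gets $0\le s_l$. The coalition therefore earns at most $F(0)-F(M^*)-p\cdot M^*+\sum_{l\in K}s_l$. Applying (4) gives the stated bound. Definition 2 follows from $F(0)-F(M^*)\le L\sum_{l\in K}q_l$.

(iii) Let $Z$ be the realized aggregate and $z=\mathbb E[Z]$. Independence gives $\mathbb E\|Z-z\|\le\sqrt n$. Therefore

$$\mathbb E[D(Z)]\le H(z)+\frac{L^2}{2\lambda}+L\sqrt n=H(z)+\tfrac32L\sqrt n.\tag{6}$$

Using the efficient dispatch in (1) gives $\sum_lc_l(\mu_l)+H(z)\le J(\mathcal C)+n\rho(1)$. Since $n\rho(1)=\frac{13}2L\sqrt n$, the loss is at most $8L\sqrt n$.

(iv) Apply (5) with $\mathcal B=\emptyset$ and $T$ the whole profile. The payments total at most $H(0)-H(z)-\phi n\bar q$. Add (6) and use $H(0)\le D(0)$. ∎

## 4 Coalition-proofness on nonconvex networks

### 4.1 Convexity is necessary against collusion

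To compare markets of different sizes, we scale a fixed network by setting $D_n(z)=nD(z/n)$. This function is again $L$-Lipschitz, and it is convex exactly when $D$ is.

**Theorem 2.** *Suppose $D$ is not convex. Then there is a number $\kappa$ with the following property. For any constant $C$, every sequence of mechanisms for $D_n$ that are IR, DSIC and collusion-proof with constant $C$ has loss $\Omega(n)$ on some profile with at most $\kappa n$ bidders.*

*For deterministic mechanisms, it suffices to assume, in place of Definition 2, that coalitions of losing bidders cannot profit.*

Section 4.3 contains the proof. A nonconvex network has a range in which additional supply becomes more valuable as more of it is dispatched. A large group of losers can move the market into this range, and truthfulness then forces the operator to overpay them.

Theorems 1 and 2 together answer the question posed in the introduction.

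**Corollary 1.** *Truthful, coalition-proof mechanisms for $D_n$ with loss $o(n)$ on $O(n)$ bidders exist if and only if $D$ is convex. When they exist, the loss can be made $O(\sqrt n)$.*

### 4.2 Shill-proofness on every network

Shills differ from colluders because one small owner must recover the fees of all its identities. This allows us to handle any network, by randomizing the choice of operating point.

Let $\mathcal W$ be a set of at most $(2n+1)^t$ points such that every point of norm at most $n$ lies within distance $1$ of $\mathcal W$. Let $h$ be the Moreau envelope of $L\|\cdot\|$. Draw independent exponential variables $\xi_w$ with mean $\tau$, unobserved by the bidders, and set

$$H_w(z)=D(w)+h(z-w),\qquad H(z)=\min_{w\in\mathcal W}\ H_w(z)-\xi_w .$$

We run $\mathcal M(H,\lambda,\phi)$ as follows. For each $w$, solve the convex program (1) with $H_w$ in place of $H$, breaking ties independently of $\xi$. Then use the solution for the $w$ whose optimal value minus $\xi_w$ is smallest.

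**Theorem 3.** *Let $D$ be any $L$-Lipschitz function, and let $\phi=6\lambda+24L^2/\tau$. The mechanism above is shill-proof for any number of bids. If $n\ge2$, $\lambda=L/\sqrt n$ and $\tau=L\sqrt{n/(t\ln(2n+1))}$, its loss on at most $n$ bidders is $O(L\sqrt{nt\log n})$.*

The dependence on $n$ cannot be substantially improved, even with a single type of supply.

**Theorem 4.** *Let $t=1$ and $D(z)=-L|z|$. Every shill-proof mechanism has loss $\Omega(L\sqrt n/\log n)$ on some profile with at most $n$ bidders.*

Both proofs are in Section 4.3.

### 4.3 Appendix

**Proof of Theorem 2.** Since $D$ is continuous and not convex, it lies strictly above its chord on the interior of some segment. Hence there are a point $a$, a unit vector $e$, a length $\ell>0$ and a number $\bar c$ with $|\bar c|\le L$ such that

$$G(s)=D(a+se)-D(a)+\bar cs$$

vanishes at $0$ and $\ell$ and is positive in between.

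Choose $0<s_0<s_2<\ell$ with $G(s_2)<G(s_0)$. Then choose $\delta>0$ with $G(s_2)+\delta s_2<G(s_0)+\delta s_0$. Let $s_1$ be the smallest minimizer of $G(s)+\delta s$ on $[s_0,s_2]$. Then $s_1>s_0$, and $s_1$ is the unique minimizer on $[s_0,s_1]$.

Call a bid *must-run* if it offers a single nonzero supply vector at cost $-(L+1)$. Accepting such a bid lowers the cost of any dispatch. Our market consists of:

- $\lceil n\|a\|\rceil$ must-run bidders with total supply $na$;
- a set $K$ of $k=\lfloor s_1n\rfloor$ bidders, each offering only $e$, at cost $\bar c$.

Take $\kappa=\|a\|+\ell+1$. Suppose, for a contradiction, that the worst-case loss is $o(n)$ along a subsequence.

*Truthful bidding.* If $A$ members of $K$ are accepted, the loss is at least $nG(A/n)$. As $G$ is continuous and positive on $(0,s_1]$, it follows that $\mathbb E[A]=o(n)$. By Definition 2, every deviation gives $K$ a total utility of at most $o(n)$.

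*A deviation.* Each member independently reports the high cost $\bar c+\delta$ with probability $\eta=(s_1-s_0)/(2s_1)$, and submits a must-run bid for $e$ otherwise. Let $k'$ be the number of must-run members. With probability tending to one, $k'\ge s_0n$.

Let $A'$ be the number of accepted high bids, and put $s=(k'+A')/n$. Compare the dispatch with the one that accepts all bids. With respect to the reported costs, the loss is at least

$$n\big[G(s)+\delta s-G(k/n)-\delta k/n\big].$$

When $k'\ge s_0n$ we have $s\in[s_0,s_1]$. Since $s_1$ is the unique minimizer on this interval, $s\to s_1$ in probability. Hence only $o(n)$ high bids are rejected in expectation.

For member $l$, let $q_l^+$ and $P_l^+$ be its acceptance probability and expected payment when it reports the high cost, averaged over the other reports. Define $q_l^-$ and $P_l^-$ in the same way for the must-run report. We have shown that $\sum_l(1-q_l^+)=o(n)$.

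IR for the high cost gives $P_l^+-\bar cq_l^+\ge\delta q_l^+$. DSIC for the must-run cost gives $P_l^-+(L+1)q_l^-\ge P_l^++(L+1)q_l^+$. Since $q_l^-\le1$ and $L+1+\bar c>0$, these imply

$$P_l^--\bar cq_l^-\ge\delta q_l^+-(L+1+\bar c)(1-q_l^+).$$

The true expected utility of $K$ is therefore at least $\delta k-o(n)$, a contradiction.

For a deterministic mechanism, let only the members rejected under truthful bidding deviate. The other members number $o(n)$, and they change each estimate above by $o(n)$. The deviating losers again earn $\delta k-o(n)>0$. ∎

**Proof of Theorem 3.** Fix the bids $\mathcal B$, a cost $c$ and a strategy $T$. Let $F^w$ denote the function $F_{\mathcal B}$ formed with $H_w$. It is convex and $L$-Lipschitz, with a $\lambda$-Lipschitz gradient. For given $\xi$, the function formed with $H$ is $F=\min_w(F^w-\xi_w)$.

Let $\Gamma$ be the utility of $T$ given $\xi$, minus the truthful utility $U_F(c)$. We must show that $\mathbb E[\Gamma]\le0$.

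Condition on the point $w$ selected for $\mathcal B\cup T$. This fixes the lotteries, and hence $M$, $S$, $Q$ and $e_2$. We have $F\le F^w-\xi_w$ everywhere, with equality at $M$.

Let $R$ be the margin by which $w$ beats the second-best point. Given the other noise variables, $w$ is selected when $\xi_w$ exceeds a threshold, and $R$ is the excess. The exponential distribution is memoryless, so

$$\Pr[R<2LS\mid w]\le2LS/\tau.\tag{7}$$

Write $\Gamma_0=(6\lambda-\phi)(S-Q)$. We bound $\Gamma$ in three ways.

*(a) If $R\ge2LS$, then $\Gamma\le\Gamma_0$.* The lotteries of $T$ remain available at every other point $w'$. Hence $F^{w'}(M)-\xi_{w'}\ge F^w(M)-\xi_w+R$. Both functions are $L$-Lipschitz and $\|M\|\le S$, so $F(0)=F^w(0)-\xi_w$. It follows that $\mathcal E(F)\le\mathcal E(F^w)$, and Lemmas 1–3 give the claim.

*(b) If $S\le2$, then $\Gamma\le\Gamma_0+2L(S-q_1)$, where $q_1=\max_jq_j$.* Since $F$ is $L$-Lipschitz,

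$$\mathcal E(F)=\big[F(M-m_1)-F(0)\big]+\sum_{j\ne1}\big[F(M-m_j)-F(M)\big]\le2L(S-q_1).$$

Also, $\rho(Q)-\sum_j\rho(q_j)\le\lambda e_2-\phi(S-Q)\le\Gamma_0$ by (3). Now apply Lemmas 1 and 2.

*(c) In all cases, $\Gamma\le\Gamma_0+2L$.* The payment bound of Lemma 1 remains true with $F^w$ in place of $F$. By Lemmas 2 and 3, the utility of $T$ is at most $U_{F^w}(c)+\Gamma_0$. Moreover, $U_{F^w}(c)\le U_F(c)+2L$, because both functions are $L$-Lipschitz and lotteries have mean in $\mathbb B$.

We now combine these bounds with (7).

- If $S\le2$, then $S(S-q_1)\le2e_2\le6(S-Q)$. Use (a) and (b).
- If $S\ge2$, then $S\le2(S-Q)$. Use (a) and (c).

In both cases,

$$\mathbb E[\Gamma\mid w]\le\Gamma_0+\frac{24L^2}{\tau}(S-Q)=0 .$$

It remains to bound the loss. Every $w$ satisfies $H_w\ge D-L^2/(2\lambda)$. The efficient aggregate $z^*$ has norm at most $n$, so some $w$ satisfies $H_w(z^*)\le D(z^*)+2L$. The noise raises the optimal value of the selected program by at most $\max_w\xi_w$, whose mean is at most $\tau(1+\ln|\mathcal W|)$. Arguing as in Theorem 1(iii), the loss is at most

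$$n\rho(1)+\frac{L^2}{2\lambda}+L\sqrt n+2L+\tau\big(1+t\ln(2n+1)\big)=O\big(L\sqrt{nt\log n}\big).\qquad∎$$

**Proof of Theorem 4.** Scale money so that $L=1$. Suppose a shill-proof mechanism has loss at most $\varepsilon$ on all profiles with at most $n$ bids, where $1\le\varepsilon\le\gamma\sqrt n/\log n$. We derive a contradiction for a small constant $\gamma$ and large $n$.

We may assign distinct random names to the bids from a pool of $n$ names. On the profiles considered, this preserves shill-proofness and the loss bound. Identical bids then have identical expected outcomes.

*The market.* Let $I=\lceil\log_2n\rceil$ and $\delta_i=2^{-i}$ for $0\le i\le I$. A seller of type $i$ offers $+1$ at cost $1-\delta_i$, and a buyer offers $-1$ at cost $0$. A profile has $N_i$ sellers of type $i$ and $N_-$ buyers.

Accepting exactly the sellers yields the surplus $W=\sum_i\delta_iN_i$. Accepting exactly the buyers yields $N_-$. If $A_i$ sellers of type $i$ and $A_-$ buyers are accepted, the surplus is

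$$\sum_i\delta_iA_i-A_-\ \ \text{ if }z\ge0,\qquad\qquad A_--\sum_i(2-\delta_i)A_i\ \ \text{ if }z<0.$$

Let $\pi=\Pr[z\ge0]$, and let $q_i$ be the acceptance probability of type $i$. For any $R>0$, the loss bound implies

$$|q_i-\pi|\le\frac{\varepsilon}{\delta_iN_i},\qquad1-\pi\le\frac\varepsilon R\ \text{ if }W\ge N_-+R,\qquad\pi\le\frac\varepsilon R\ \text{ if }W\le N_--R.\tag{8}$$

A seller's expected payment never exceeds its acceptance probability. Otherwise, a bidder with no capacity would profit by submitting that bid and settling the imbalance.

Set $R=\lceil100\varepsilon\rceil$, $A=\lfloor n/(4I+4)\rfloor$ and $N_-=\lfloor A\sum_i\delta_i\rfloor-R$. Draw the $N_i$ independently and uniformly from $\{A,\dots,A+R-1\}$. For large $n$ we have $A\ge12R$, and all profiles below have at most $n$ bids. Write $N+e_i$ for $N$ with one more seller of type $i$. Each of the profiles $N$ and $N+e_i$ satisfies $W\ge N_-+R$.

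*An additional identity is cheap.* Let $q_i$ and $P_i$ now refer to a seller of type $i$ in $N+e_i$, and let $u_i=P_i-(1-\delta_i)q_i$. DSIC gives $u_{i-1}\ge u_i+\delta_iq_i$, and IR gives $u_I\ge0$. Thus $P_0=u_0\ge\sum_{i\ge1}\delta_iq_i$. Using (8),

$$f:=q_0-P_0\le\delta_I+\frac{(I+1)\varepsilon}{A}+\sum_{i\ge1}\delta_i\big[\pi(N+e_0)-\pi(N+e_i)\big].$$

On all these profiles, $\pi$ lies in $[1-\varepsilon/R,1]$. Telescoping over the $R$ values of $N_i$ therefore gives $|\mathbb E[\pi(N+e_i)-\pi(N)]|\le\varepsilon/R^2$ for each $i$. Hence

$$\mathbb E[f]\le\frac1n+\frac{(I+1)\varepsilon}A+\frac{2\varepsilon}{R^2}.\tag{9}$$

*A profitable deviation.* Consider a seller of type $0$ who faces the profile $N$ with $6R$ sellers of type $0$ removed. If it bids truthfully, then $W\le N_--R$. By (8), its utility is at most $\varepsilon/R+2\varepsilon/A$.

Suppose it submits $6R+1$ copies of its bid instead, which creates the profile $N+e_0$. It produces one unit and settles the rest. Its utility is then at least $q_0-(6R+1)f$, where $q_0\ge1-\varepsilon/R-\varepsilon/A$. Shill-proofness and (9) give

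$$1\le\frac{2\varepsilon}R+\frac{3\varepsilon}A+7R\Big(\frac1n+\frac{(I+1)\varepsilon}A+\frac{2\varepsilon}{R^2}\Big)\le0.16+O(\gamma^2)+o(1).$$

This is false for small $\gamma$ and large $n$. ∎

## 5 Conclusions and outlook

In large markets, truthfulness and coalition-proofness are compatible with asymptotic efficiency exactly when the operator's cost is convex. The costs of the bidders may be arbitrary, and no supermodularity is needed. On nonconvex networks, collusion cannot be deterred without losing a constant amount per bidder. Shill bidding can still be deterred there, at a total cost of order √n up to logarithmic factors.

**Further research directions.** Our guarantees hold in expectation for risk-neutral bidders, and they use both bounded bidder size and a bounded imbalance price. We have not shown that the rate √n is optimal on convex networks. We also do not know whether a deficit can be excluded on every profile while keeping the properties of Theorem 1. Finally, the mechanism of Theorem 3 solves a number of convex programs that is exponential in t, and reducing this number would matter for AC networks of realistic size.
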